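# Decidability of elementary modal logics is Σ⁰₃-complete, and all c.e. degrees occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal first-order frame condition determines four modal satisfiability problems: local or global, over all frames or over finite frames. Michaliszyn recently proved that no algorithm tells whether the local problem over all frames is decidable. He left the global and finite cases open. We show that the Turing degrees of the four problems can be prescribed independently and effectively, subject only to being computably enumerable (c.e.). This holds for equality-free conditions on one binary relation. Consequently, for each of the four problems, the set of conditions that make it decidable is Σ⁰₃-complete.

## 1. Introduction

Let Ψ be a first-order sentence about one binary relation R. Let Sat^loc(Ψ) be the set of modal formulas true at some world of some Kripke model whose frame satisfies Ψ. Let Sat^glob(Ψ) be the set of those true at every world of some such model. Define Fin^loc(Ψ) and Fin^glob(Ψ) in the same way using finite models.

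By the standard translation into first-order logic, the sets Sat are co-c.e. and the sets Fin are c.e., uniformly in Ψ. So all four have c.e. Turing degree.

### Previous results

- Hemaspaandra and Schnoor [3] gave an equality-free universal Ψ for which Sat^loc(Ψ) is co-c.e.-complete.
- Michaliszyn, Otop and Kieroński [5] showed that three variables suffice for undecidability, and that universal Horn conditions always give decidable problems. They asked whether the decidable cases can be recognised algorithmically.
- Michaliszyn, Otop and Witkowski [6] showed that, for universal Ψ, either of Sat^glob(Ψ) and Fin^glob(Ψ) can be decidable while the other is not.
- Michaliszyn [4] proved that "is Sat^loc(Ψ) decidable?" is undecidable for equality-free universal Ψ.

The last is the strongest result on this question that I know of. Its reduction is from non-tileability and gives Σ⁰₁-hardness, which leaves open whether the decidable cases can be enumerated. The global and finite versions are stated in [4] as open problems.

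### New results

**Theorem 1.** From indices of any four c.e. sets A^loc, A^glob, B^loc, B^glob one can compute an equality-free universal sentence Ψ over {R} such that, for both X ∈ {loc, glob},

  Sat^X(Ψ) ≡_T A^X and Fin^X(Ψ) ≡_T B^X.

Thus the possible quadruples of degrees are exactly the quadruples of c.e. degrees. All sixteen patterns of decidability occur. By the Friedberg–Muchnik theorem, there is no dichotomy between decidable and complete problems.

**Theorem 2.** Let Ψ range over equality-free universal sentences over {R}, and let P be any of the four problems.

1. The set {Ψ : P(Ψ) is decidable} is Σ⁰₃-complete. Hardness holds even under the promise that the other three problems are decidable.
2. The set {Ψ : P(Ψ) ≡_T ∅′} is Σ⁰₄-complete.
3. For every nontrivial property of quadruples of c.e. degrees, it is undecidable whether the four degrees of Ψ have that property.

In particular, the decidable cases cannot be enumerated even with oracle ∅′, and cannot be recognised even with oracle ∅″.

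*Proof from Theorem 1.* Theorem 1 maps quadruples of indices computably to sentences with the same degrees. The uniformity noted above gives such a map in the other direction. So each set in question is many-one equivalent to the corresponding index set.

The set {e : W_e is computable} is Σ⁰₃-complete (Rogers), and {e : W_e ≡_T ∅′} is Σ⁰₄-complete (Yates); see [7, Chapters IV and XII]. For the promise, take the other three sets empty. Part 3 follows from Rice's theorem. ∎

### Method and credits

The undecidability proofs in [3–6] give modal formulas access to a grid, on which they can run arbitrary computations. To obtain a prescribed degree, the frame condition must instead run one fixed computation that modal formulas cannot exploit.

We write this computation along a line, using relations so dense that a modal formula can inspect only boundedly many cells. For finite models even this would reveal too much. We therefore interleave the real computation with arbitrary fake ones, which can imitate any bounded set of observations.

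The use of reflexive worlds with irreflexive tails, and the elimination of equality, come from [4]. Simulating several modalities by one goes back to Thomason. Hiding information in the loops of an order is related to Segerberg's bulldozing. That dead ends trivialise global satisfiability is observed in [4, 6]. The fake computations are similar in spirit to the diversification slots of Durand and Romashchenko [1]. Theorem 1 is a modal analogue of Hanf's theorem [2] that finitely axiomatisable first-order theories realise all c.e. degrees.

## 2. Runs

In Sections 2 and 3, fix c.e. sets A and B. Let M_A and M_B be deterministic Turing machines with one one-way infinite tape, halting exactly on A and on B. On input n the head starts in cell 0, in a non-halting state, and the input occupies cells 1,…,n.

We attach the state to the scanned symbol. Each symbol of the next configuration is then given by a total *local function* of three symbols, with missing cells read as blank. A *halting symbol* is one carrying a halting state.

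### 2.1 Definition

Arrange ℕ in a triangle: position m(m+1)/2 + j is the cell (m,j) in row m and column j, where 0 ≤ j ≤ m. For t in row m put p(t) = t − m. Thus

  p(m,j) = (m−1,j) for j < m, and p(m,m) = (m,0).

The function p is nondecreasing and unbounded, and p(t) < t for t ≥ 1. The *neighbours* of (m,j) are those of (m,j−1), (m−1,j−1), (m−1,j), (m−1,j+1) that exist.

The *letters* are ▷, 0, 1, #, ♭ and !. Let α be the infinite word with ▷ at position 0, with 1 at the first cell of every later row, and with 0 elsewhere. It is not ultimately periodic. Let u_n be the prefix of α occupying rows 0,…,n.

A *run* is a nonempty finite or infinite word, with ▷ exactly at position 0, together with a nonempty initial segment of *active* positions. The active part spells a prefix, possibly infinite, of α, of some u_n♭^ω, or of some u_n#^ω. Active positions with letter ▷, 0 or 1 are *input positions*. The other active positions carry data, as follows.

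**Active ♭-cells.** The cell (n+1+s, j) carries symbol j of the configuration of M_B on n after s steps. No active position comes after a halting symbol.

**Active #-cells.** Each carries a tape symbol of M_A, and may carry a *timer*, a *flag*, or both. Each row is of one of three kinds: *reset*, *ordinary* or *free*.

- **(R1)** Row n+1 is a reset row. A later row m is a reset row iff (m−1,0) has a flag. A non-reset row m must be free if (m−1,0) has a timer.
- **(R2)** A reset row carries the initial configuration of M_A on n and no flags. It has exactly one timer, in one of its last two cells.
- **(R3)** In an ordinary row the tape symbols are obtained from the row above by the local function, and none is a halting symbol. The timers and flags are those of the row above, shifted one column to the left.
- **(R4)** In a free row m the tape symbols and timers are arbitrary. If (m−1,j+1) has a flag, then (m,j) has one, called *inherited*. Other flags may be added. One flagged cell is designated the *witness*. Its flag must be inherited unless (m−1,0) has a timer.

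A run with active #-cells is a *#-run with parameter n*.

**Inactive positions.** If there are any, and e is the first, then one of the following holds.

- **(I1) Deviation.** Position e−1 is an input position, and the letter at e is the member of {0,1} different from α_e. Later letters are arbitrary, other than ▷.
- **(I2) Abandonment.** The active part spells some u_n, and all inactive letters are ♭.
- **(I3) Success.** Position e−1 is a ♭-cell with a halting symbol. Position e has letter ! and is the last position.

**Labels.** Each active cell has a *label* from a finite set Q. The label records the letter and the data above. It also records whether the cell is first in its row, whether it is last, and whether its column is at most n; this last bit is always true at input positions. At a #-cell it records the kind of the row. In a free row m it records whether (m−1,0) has a timer, and whether the witness is at or to the left of the cell.

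All rules for active cells now become *local checks* on the labels of a cell and its neighbours. For example, the witness bit is nondecreasing along a free row, first becomes true at a suitably flagged cell, and is true in the last cell. No check uses the kind or the two free-row bits of the row above. An incomplete final row is required only to pass the checks at its existing cells.

### 2.2 Runs as structures

Let σ consist of a unary predicate for each letter and binary predicates S, G, H and F_q for q ∈ Q. A run is a σ-structure on its positions, where

- S(t,y) iff y = t+1;
- G(t,y) iff y < t;
- H(t,y) iff t is active and y ≤ p(t);
- F_q(t,y) iff y < t, or y = t and t is active with label q.

A *line* is a σ-structure on a nonempty initial segment of ℕ in which S and G are as above, each position has exactly one letter, and ▷ occurs exactly at 0.

**Lemma 3.** One can compute an equality-free universal sentence θ that holds in a line iff the line is a run.

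*Proof.* On lines, equality is expressed by ¬G(x,y) ∧ ¬G(y,x), being position 0 by ▷(x), and having label q by F_q(x,x). So the following conditions are universal:

- the relations F_q are correct off the diagonal;
- each position has at most one label;
- the labelled positions form an initial segment containing 0;
- unlabelled positions have no H-successors.

Next require that H(0,y) iff y = 0, and that 0 is marked both first and last. For active t+1 require:

- t+1 is marked first iff t is marked last;
- if t+1 is marked first, then H(t+1,y) ↔ H(t,y);
- otherwise H(t+1,0) holds and H(t+1,y+1) ↔ H(t,y);
- t+1 is marked last iff it is not marked first and p(t+1) is marked first.

For active t ≥ 1, the pair (p(t), p(t)+1) is the unique pair (y,y′) with S(y,y′) ∧ H(t,y) ∧ ¬H(t,y′). We can therefore refer to it by guarded universal quantifiers. By induction on t, these conditions force H and the marks to be correct.

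The neighbours of t are among t−1, p(t)−1, p(t) and p(t)+1, and the marks determine which exist. Hence all local checks are universal. Finally, (I1)–(I3) form a universal condition on the last active position, its successor, and one arbitrary later position. ∎

### 2.3 Basic properties

**Lemma 4.**

1. If M_A halts on n after s steps, every #-run with parameter n has at most n+5s+4 rows.
2. Let a #-run with parameter n end with the complete row m, and let m′ ≥ 8m+10. Suppose M_A does not halt on n within m′ steps. Then the run extends to one ending with the complete row m′−1, which has a timer in column 0 and no flags.

*Proof.* Consider a reset at row r. The following rows have no flags and must be ordinary until the timer reaches column 0. They therefore simulate M_A on n faithfully. The first free row is 2r or 2r+1, according to the initial position of the timer, and it contains a flag. From then on every row has a flag, and the leftmost flag moves left, until the next reset. That reset occurs by row 4r+3.

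(1) Suppose there are more than n+5s+4 rows. The first reset row r ≥ s+1 satisfies r ≤ max(n+1, 4s+3). So row r+s is complete, is ordinary, and contains a halting symbol. This contradicts (R3).

(2) We can reach a reset by row 2m+2. If row m has a flag, use free rows with only inherited flags. Otherwise continue the current simulation until its timer reaches column 0, and put a flag in column 0 of the next row.

From a reset at r we can make the next reset occur at any row in [2r+1, 4r+3], by choosing the positions of the timer and of a single flag. By induction we can reach a reset at any row r′ ≥ 2r+1: if r′ > 4r+3, first reach one at ⌊(r′−1)/2⌋.

So we can reach a reset at row ⌊m′/2⌋ ≥ 4m+5. Choose its timer so that the next free row is due at m′. All the simulations used last fewer than m′ steps. ∎

By part 2, if n ∉ A then every #-run with parameter n that ends with a complete row extends to an infinite one. Together with part 1 and the definition of runs, this gives:

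**Corollary 5.** There is a run with word u_n#^ω iff n ∉ A. There is a run with word u_n♭^L! for some L ≥ 1 iff n ∈ B.

## 3. Homomorphisms from runs

A *target* is a triple (T, ι, E). Here T is a finite σ-structure in which each element has exactly one letter, ι ∈ T, and E ⊆ T. We write k = |T|.

A *solution* is a run C with a homomorphism h : C → T such that h(0) = ι and, if C is finite, h maps its last position into E.

We show that having a solution is c.e. in A, and that having a finite solution is decidable in B.

### 3.1 Pumping

A *loop* of a sequence h is a pair 1 ≤ i < j such that h(i) = h(j) and every value of h on [0,j] already occurs on [0,p(i)]. The *pumped sequence* is

  h* = h(0)…h(j) (h(i+1)…h(j))^ω.

**Lemma 6.**

1. From x and k one can compute g such that every map from [0,g] to a k-element set has a loop with i ≥ x.
2. Let h : C → T be a homomorphism from a run, with a loop (i,j). Let C′ be any run that agrees with C on [0,j] and whose letters are those of h*. Then h*, restricted to the positions of C′, is a homomorphism C′ → T.

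*Proof.* (1) Choose k+1 successive intervals beyond x, each so long that p maps its last k+1 positions into the interval itself. One of them contains no first occurrence of a value. Two of its last k+1 positions have the same value, and they form a loop.

(2) Letters and S are preserved, and so are all tuples within [0,j]. Any remaining tuple has the form (t,y) with t > j and y ≤ t. Choose t₀ ∈ (i,j] with h(t₀) = h*(t), and y₀ ≤ p(i) with h(y₀) = h*(y).

Then y₀ ≤ p(t₀) < t₀, so in C the pair (t₀,y₀) belongs to G and to every F_q. If H(t,y) holds, then t is active. Hence t₀ is active, and H(t₀,y₀) holds too. ∎

We also use two simple operations on solutions.

- *Deactivation.* If a run has active ♭-cells and does not end in success, make all its ♭-cells inactive. This gives a run of type (I2) with fewer tuples, so h remains a solution.
- *Cutting.* If i < j are inactive and h(i) = h(j), delete the positions in (i,j]. The result is a solution. So a finite solution can be cut to have at most k inactive positions.

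**Proposition 7.** The set of targets having a solution is c.e. in A.

*Proof.* Finite solutions can be enumerated. We claim that an infinite solution exists iff there are a finite run C, a homomorphism h : C → T with h(0) = ι, and a loop (i,j) of h, such that one of the following holds:

1. all positions of C are input positions;
2. i is inactive;
3. C is a #-run with parameter n ∉ A, it ends with a complete row, and i has letter #.

This condition is c.e. in A.

Given an infinite solution, apply deactivation if possible. The result consists of input positions, or is eventually inactive, or is a #-run. Choose a loop far enough out and truncate.

Conversely, by Lemma 6(2) it suffices to find an infinite run that agrees with C on [0,j] and has the pumped word. In case 1 this word is ultimately periodic, so it deviates from α, and (I1) supplies the run. In case 2 the repeated letters are allowed by (I1) or (I2). In case 3 use Lemma 4(2). ∎

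### 3.2 Shortening finite #-runs

The next lemma is the reason for the flags and free rows. Its bound needs no oracle.

**Lemma 8.** There is a computable function L(n,k) with the following property. If a target of size k has a finite solution that is a #-run with parameter n, then it has one with at most L(n,k) rows.

*Proof.* Let (C,h) be such a solution. A *probe* is the first or the last occurrence of a value of h. There are at most 2k probes, and they include both ends of C. We keep the rows containing probes, after resizing them, and rebuild everything in between.

**Constants.** Compute N ≥ 1 such that Z^N = Z^{2N} for all Boolean square matrices Z of size at most k. Put

  c = (k|Q|+1)^{2k+1}, J = 2Nc² + 2k + 3, W = n + 2 + (2k+1)(J+1).

We may assume C has more than W+2k rows. Let m₀ ∈ [W, W+2k] be a row without probes. Call the rows before m₀ the *initial piece*.

A *cluster* is a maximal interval of rows after m₀ each of which contains a probe. Its *strip* consists of the cluster and the probe-free row just above it, called the *top row*. A strip has at most 2k+1 rows.

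**Step 1: resizing a strip.** Suppose its top row has index m ≥ W. Among columns n+2,…,m−1 there are J consecutive columns containing no probe of the strip.

The *content* of a column is its list of labels and h-values in the strip, with a blank entry for a missing cell. There are at most c contents. So among these J columns there are j < j′, congruent modulo 2N, such that columns j, j+1 have the same contents as columns j′, j′+1.

We may delete or duplicate the block of columns j+1,…,j′, and renumber the rows according to their new lengths. Neither operation creates a new triple of adjacent column contents. So the local checks below the top row remain valid, and consecutive h-values remain S-related.

Each operation changes m by a nonzero multiple of 2N of absolute value less than W. By repeating them, for any x ≥ W we can bring the top row to an index m′ ∈ [x, x+W) with m′ ≡ m (mod 2N).

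**Step 2: adding a flag.** In the resized strip choose probe-free columns j−2k,…,j, with j−2k ≥ 1 and j < m′. Add flags at

  (m′,j), (m′+1,j−1), (m′+2,j−2), …

Stop when the cells run out, or just before the first reset row below the top row.

The checks below the top row remain valid. Indeed, column 0 is unchanged, the new flags shift correctly, old witnesses remain valid, and a reset row ignores flags above it outside column 0. No probe has its label changed.

**Step 3: assembling a run.** Start with the initial piece and treat the strips in order. Suppose the run built so far ends with row m. Resize the next strip so that its top row has index m′ ∈ [8m+10, 8m+10+W), and apply Step 2.

Extend the run through row m′−1 by Lemma 4(2). That row has a timer in column 0 and no flags. So we can append the strip, relabelling its top row as a free row whose witness is the added flag.

There are at most 2k strips. Hence the number of rows used is bounded by a number L₀ computable from n and k. If M_A does not halt on n within L₀ steps, every use of Lemma 4(2) is justified, and we obtain a run C′. If it does halt within L₀ steps, C itself has at most n+5L₀+4 rows by Lemma 4(1). Put L = n+5L₀+4. It remains to define a solution on C′.

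**Step 4: defining h′.** On the initial piece and the clusters, keep the values carried along in Step 1. Call the stretches between these pieces *gaps*.

An old gap and the corresponding new gap both have more than N positions, since each contains a top row. Their lengths are congruent modulo N. This is because retained rows keep their indices modulo 2N, and m(m+1)/2 modulo N depends only on m modulo 2N.

Apply Z^N = Z^{2N} to the adjacency matrix of S on the set of values occurring in the old gap. It gives an S-walk through those values that has the new length and the same first and last values. Use this walk as h′ on the new gap. Then h′ preserves S and the letters, and has the same first and last values as h.

**Step 5: the other relations.** Write u′ for the new position of a probe u. The map u ↦ u′ preserves order and labels. Every other new position has a value that occurred in C strictly between the same two consecutive probes. Consequently:

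(∗) If v and u are the first and last occurrences of the value h′(t) in C, then v′ ≤ t ≤ u′. Both inequalities are strict unless t is the new position of a probe.

We also have, for all probes u and v:

(∗∗) If v′ ≤ p(u′), then v ≤ p(u).

If u and v are in the same piece, this holds because row differences, the order of columns, and being first or last in a row are all preserved. If v is in an earlier piece, a whole row separates it from u, so the conclusion holds. If v is in a later piece, the premise fails.

Now let t and y be positions of C′. Let u be the last occurrence of h′(t) in C, and v the first occurrence of h′(y). By (∗), v′ ≤ y and t ≤ u′.

- If y < t, then v < u. So (u,v) belongs to G and to every F_q.
- If H(t,y), then v′ ≤ y ≤ p(t) ≤ p(u′). So H(u,v) holds by (∗∗).
- Suppose y = t and F_q(t,t). If t is the new position of a probe, that probe has label q in C. Otherwise v < u by (∗), so F_q(u,v) holds.

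In each case (h′(t), h′(y)) is the h-image of a pair in the same relation of C. So h′ is a homomorphism. ∎

**Proposition 9.** The set of targets having a finite solution is decidable in B.

*Proof.* It suffices to compute from B a bound on the length of a shortest finite solution. Take g from Lemma 6(1) with x = 1, and let (C,h) be a finite solution.

Suppose 0,…,g are all input positions. Take a loop (i,j) with j ≤ g. The pumped word first deviates from α at a position e > j computable from i and j. Follow h* to the end of the repetition containing e, and then append the values of h after j.

The resulting word is that of a run of type (I1), with e active positions. Lemma 6(2) applies up to the appended part. The appended positions are inactive, and each is preceded by the same set of values as in C. So this is a solution. Cutting reduces its length to at most e+k, and there are only finitely many pairs (i,j) to consider.

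Otherwise C has at most g input positions, so its parameter n, if it has one, is at most g. There are three cases.

- C is a #-run. Apply Lemma 8.
- C ends in success. Then n ∈ B, and the length of C is determined by the computation of M_B on n. With oracle B we can compute these lengths for all n ≤ g.
- In all other cases, deactivation and cutting give length at most g+k. ∎

## 4. The frame condition

Now fix the four sets of Theorem 1. For X ∈ {loc, glob}, an *X-run* is a run for the pair (A^X, B^X), and θ^X is the sentence of Lemma 3. We use one label set Q for both pairs, and hence one signature σ.

Let θ₀ be the equality-free universal sentence saying that G is a strict partial order and that

  S(x,y) → G(y,x),  ¬(S(x,z) ∧ G(z,y) ∧ G(y,x)),  G(y,x) → ¬▷(y).

Every line satisfies θ₀.

Put K = |σ|+4. Identify the symbols of σ and three new binary symbols U, V, V′ with the numbers 1,…,K−1, which we call *slots*. The sentence Φ^X is the conjunction of (F1)–(F8) below.

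- **(F1)** There is no R-walk through K+1 irreflexive worlds, distinct or not.
- **(F2)** Every world has at most one irreflexive successor.

The *block* with *head* x₀ is the maximal walk x₀, x₁, …, x_ℓ in which x₁,…,x_ℓ are irreflexive. Thus ℓ ≤ K. The block is *full* if ℓ = K, in which case x₀ is reflexive. A *link* is an edge whose target is reflexive.

- **(F3)** In a full block x, there is at most one letter a such that x_a has an outgoing link.
- **(F4)** In a full block x, if X = loc then x_K has no successors, and if X = glob then R(x_K, x₀).

A *node* is a full block that has a letter as in (F3). For nodes x, y and a binary symbol P, put P(x,y) iff R(x_P, y₀). A *start node* is a node with letter ▷. A node x is a *member* of a start node r if V(x,r) and V′(x,r).

- **(F5)** Each node has at most one S-successor node.
- **(F6)** Each start node is a member of itself, and its members are closed under S-successors.
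- **(F7)** The σ-structure on the members of each start node satisfies θ₀ ∧ θ^X.
- **(F8)** If X = loc, then U(r,x) holds for each start node r and each member x of r.

To quantify over a node, quantify universally over a tuple (x₀,…,x_K,z). Use the quantifier-free guard saying that x₀,…,x_K is a walk, x₁,…,x_K are irreflexive, z is reflexive, and R(x_a,z) holds for some letter a. By (F3), the atom R(x_a,z) then expresses that the letter of the node is a.

Hence Φ^X is universal. Equality occurs only in the conclusions of (F2) and (F5). The sentence

  Φ = Φ^loc ∨ Φ^glob

is therefore equivalent to a universal sentence in which equality occurs only positively.

**Lemma 10.** In a frame satisfying Φ^X, every finite or infinite S-walk of nodes from a start node r has no repetitions, consists of members of r, and induces an X-run.

*Proof.* Membership follows from (F6). By θ₀, the walk has no repetitions and induces a line. Since θ^X is universal, it holds in this line. ∎

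Conversely, given an X-run C, take one full block for each position and add the following *internal links*:

- a loop at each head, and the link from x_K to x₀ in each block if X = glob;
- the links encoding the binary relations of C;
- V-links and V′-links from every block to the first block;
- if X = loc, U-links from the first block to every block.

Call the result D(C). If we also link, in each block, the slot of its letter to its own head, we obtain a frame D⁺(C) satisfying Φ^X.

## 5. Upper bounds

Fix X and a modal formula φ. The *type* of a world is the set of subformulas of φ true there.

Call a frame *tidy* if it satisfies (F1)–(F4) and each irreflexive world has at most one predecessor. A tidy frame is partitioned into maximal blocks. In a tidy frame, "block" will mean one of these.

For a start node r of a finite tidy model 𝔑, let T_r be the σ-structure on the members x of r. If X = loc, keep only those with U(r,x). Let E_r consist of the elements of T_r having no S-successor node in 𝔑.

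Call 𝔑 a *certificate* if:

- **(C1)** for each node, the heads of all its S-successor nodes have the same type;
- **(C2)** each start node r belongs to T_r, and the target (T_r, r, E_r) has a solution.

It is a *finitary* certificate if all these targets have finite solutions.

**Lemma 11.** The formula φ is locally satisfiable over Φ^X iff it is locally satisfied in a certificate. The size of the certificate can be bounded computably in φ. The same holds for global satisfaction. Both statements also hold for finite models and finitary certificates.

*Proof.* **From a model to a certificate.** Let 𝔐 be a model over Φ^X, and consider the blocks headed by all its worlds. Call two blocks equivalent if they agree on:

- their length, and whether the head is reflexive;
- the type at each position;
- which positions have outgoing links;
- for nodes, whether an S-successor node exists, and if so the type of its head.

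The number of classes is computably bounded. Let 𝔑 have one disjoint block for each class [x], with the same length and the same valuation of the variables of φ. For each link from x_i to y₀ in 𝔐, add an edge from position i of [x] to the head of [y].

Position i of [x] has the same type as x_i, by induction on subformulas. Indeed, every edge from x_i has a counterpart in 𝔑, and every edge of 𝔑 comes from an edge of 𝔐 between worlds of the corresponding types. So local and global satisfaction of φ are preserved.

The model 𝔑 is tidy, and its nodes are the classes of nodes. It satisfies (C1) by the last item of the equivalence.

For (C2), follow the S-successors of a start node r in 𝔐 for as long as possible. By Lemma 10 this gives a run, which is finite if 𝔐 is finite. The map x ↦ [x] is a homomorphism from this run into T_[r]. If the run ends, its last node has no S-successor, so its class lies in E_[r].

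**From a certificate to a model.** For each block b of 𝔑 define a *component* D_b with a map to 𝔑.

- If b is a start node, choose a solution (C,h) from (C2). Put D_b = D(C), and map the block at position t onto h(t).
- Otherwise D_b is a single copy of b. Its only links are the loop at its head, if b has one, and the link required by (F4), if there is one.

These maps preserve edges, by the definition of T_b. In both cases the first block of D_b maps onto b.

Let 𝔐* consist of disjoint copies D_{b,i,ε} of D_b, for all b, all 0 ≤ i ≤ K, and ε ∈ {0,1}. Let f : 𝔐* → 𝔑 be the combined map, and pull back the valuation along f.

Add *external links* as follows. Let w be at position i of a block in a component with last index ε. For each link from f(w) to the head of a block b, link w to the first head of D_{b,i,1−ε}. There is one exception, for links from slot S of a node to a node:

- in a run component, add none of these;
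- in a single-block component of the second kind, add exactly one, if there is any.

The map f is onto and preserves edges. Every edge from f(w) lifts to an edge from w, apart from the exceptional links. If f(w) has an exceptional link, then at least one of them lifts. In a run component this is the internal S-link, since the last position of a finite run maps into E_b. By (C1) and induction on subformulas, f preserves types.

We check Φ^X. Conditions (F1)–(F5) hold by construction, and a block has the same letter, or lack of one, as its image. So the start nodes are exactly the first blocks of the run components.

External V-links and external V′-links lead to components with different middle indices. No external link stays within its component. Hence the members of a start node are exactly the blocks of its own component. The σ-structure they induce is exactly the chosen run. This gives (F6)–(F8).

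Finally, 𝔐* is finite if all the chosen solutions are finite. ∎

**Lemma 12.** The sets Sat^glob(Φ^loc), Fin^glob(Φ^loc), Sat^loc(Φ^glob) and Fin^loc(Φ^glob) are decidable.

*Proof.* We show that in each case a satisfiable formula has a model of computably bounded size.

Suppose φ holds globally in a model over Φ^loc. If the model has a full block, the last world of that block has no successors. This world alone is then a model of φ over Φ^loc. Otherwise the certificate constructed above has no nodes, so it satisfies Φ^loc itself.

Suppose φ is locally satisfiable over Φ^glob. Form 𝔑 and 𝔐* as above. Then φ holds at a world w in the first block of some component.

Let the *index* of a world be the position of its block within its component. An edge raises the index by at most one: there are no internal U-links, only S points forward in a run, and external links lead to index 0. A world of index t has at most t+3+|𝔑| successors.

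Let d be the modal depth of φ. The set of worlds reachable from w in at most d steps therefore has computably bounded size. The induced submodel satisfies φ at w, and its frame satisfies the universal sentence Φ^glob. ∎

**Proposition 13.** For each X, the set Sat^X(Φ) is decidable in A^X, and Fin^X(Φ) is decidable in B^X.

*Proof.* Each problem for Φ is the union of the corresponding problems for Φ^loc and Φ^glob. By Lemma 12, the part coming from the disjunct other than Φ^X is decidable.

By Lemma 11 and Proposition 9, Fin^X(Φ^X) is decidable in B^X. By Lemma 11 and Proposition 7, Sat^X(Φ^X) is c.e. in A^X. It is also co-c.e., so it is decidable in A^X. ∎

## 6. Removing equality

We use parts 1 and 2 of the equality elimination lemma of [4].

**Lemma 14 (Michaliszyn).** Let Φ be universal, with equality occurring only positively. Replace each x = y by

  ∀z ((R(x,z) ↔ R(y,z)) ∧ (R(z,x) ↔ R(z,y))).

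The result is effectively equivalent to an equality-free universal sentence Ψ, and:

1. The quotient of a Ψ-frame by the displayed equivalence satisfies Φ. The quotient map preserves and reflects R.
2. A frame satisfies Ψ if it maps onto a Φ-frame by a map that preserves and reflects R. In particular, every Φ-frame satisfies Ψ.

Let Ψ be obtained in this way from our Φ. This is the sentence of Theorem 1. Every step of its construction is effective in the four indices.

**Lemma 15.** Each of the four problems for Ψ many-one reduces to the same problem for Φ.

*Proof.* We use the translation from [4], where the case Sat^loc is treated. For each set v of variables of φ, take a new variable a_v. Define η^v by evaluating variables according to v, commuting with Boolean connectives, and putting

  (◇η)^v = ◇ ⋁_{v′} (a_{v′} ∧ η^{v′}).

For the local problems, map φ to ⋁_v (a_v ∧ φ^v). For the global problems, map it to (⋁_v a_v) ∧ ⋀_v (a_v → φ^v).

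Given a model over Ψ, pass to its quotient. Make a_v true at a class iff some world in the class has valuation v. By induction, a world with valuation v satisfies η iff its class satisfies η^v.

Conversely, given a model over Φ, take all pairs (w,v) such that a_v is true at w. Give (w,v) the valuation v, and pull back R along the first projection. This frame maps onto an induced subframe of a Φ-frame, so it satisfies Ψ by Lemma 14(2). By induction, (w,v) satisfies η iff w satisfies η^v.

Both constructions preserve finiteness, and all four reductions follow. ∎

## 7. Lower bounds

Fix X. We write modal formulas that force the words of Corollary 5.

**Describing a node.** Take variables c₁,…,c_K, and put γ_i = c_i ∧ □¬c_i. A world satisfying γ_i is irreflexive. Put

  β = ◇(γ₁ ∧ ◇(γ₂ ∧ … ∧ ◇γ_K)).

For a letter a and formulas ξ, ζ, obtain ν(a,ξ,ζ) from β by conjoining

- ◇β to γ_a;
- ξ to γ_S;
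- ζ to γ_U;
- □⊥ to γ_K if X = loc, and ◇⊤ to γ_K if X = glob.

Suppose w satisfies ν(a,ξ,ζ) in a model over Ψ. Let f be the quotient map of Lemma 14 onto a Φ-frame. Both disjuncts of Φ include (F1) and (F2), and f preserves and reflects R. So the witnessing walk maps onto the full block headed by f(w).

Likewise, every world satisfying β has a reflexive image, so slot a of this block has a link. The conjunct at γ_K contradicts (F4) of the disjunct other than Φ^X. Therefore the quotient satisfies Φ^X, and f(w) heads a node with letter a.

**Describing a word.** Fix n and a letter d ∈ {#, ♭}, and let μ = |u_n|. Form a directed graph with vertices 0,…,μ, edges j → j+1 for j < μ, and a loop at μ. Give its vertices letters λ_j so that λ₀…λ_{μ−1} = u_n and λ_μ = d. If d = ♭, add a terminal vertex μ+1 with letter !, and an edge μ → μ+1.

Take a new variable e_j for each vertex j. For j ≤ μ put

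  ξ_j = ⋁_{j→j′} ◇(e_{j′} ∧ ν(λ_{j′},⊤,⊤)),

and let

  χ = ⋀_{j≤μ} (e_j → ν(λ_j, ξ_j, ⊤)).

Define

  φ_{n,d} = ν(▷, ξ₀, □χ) if X = loc,

  φ_{n,d} = χ ∧ ⋁_{i≤2K} ◇^i e₀ if X = glob.

**Lemma 16.** We have φ_{n,#} ∈ Sat^X(Ψ) iff n ∉ A^X, and φ_{n,♭} ∈ Fin^X(Ψ) iff n ∈ B^X.

*Proof.* Suppose φ_{n,d} is satisfied, in the sense X, in a model over Ψ. Then some world w⁰ satisfies ν(▷,ξ₀,ζ), where ζ is □χ in the local case and ⊤ in the global case. Its image heads a start node r, and the quotient satisfies Φ^X.

We construct worlds w⁰, w¹, … along a path 0 = j₀, j₁, … of the graph. Suppose j_t ≤ μ and w^t satisfies ν(λ_{j_t}, ξ_{j_t}, ⊤). Then ξ_{j_t} supplies a next vertex j_{t+1} and a world w^{t+1} satisfying e_{j_{t+1}} ∧ ν(λ_{j_{t+1}},⊤,⊤). The image of w^{t+1} heads a node with letter λ_{j_{t+1}}, which is an S-successor of the previous node.

The world w^{t+1} satisfies χ. This is immediate in the global case. In the local case, (F6) and (F8) give a U-link from r to the new node. Since f reflects edges, the formula □χ at slot U of the initial witnessing walk applies to w^{t+1}. So the construction continues unless it reaches the terminal vertex.

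By Lemma 10, the nodes obtained are distinct and form an X-run. If d = #, its word is u_n#^ω, so n ∉ A^X by Corollary 5. If d = ♭ and the model is finite, the construction must stop. The word is then u_n♭^L! for some L ≥ 1, so n ∈ B^X.

Conversely, let C be the run given by Corollary 5. The frame D⁺(C) satisfies Φ^X, and hence Ψ. It is finite when d = ♭. Make c_i true exactly at position i of each block. The word of C determines a path in the graph; make e_j true exactly at the heads where this path is at j.

Then χ holds everywhere. In the local case φ_{n,d} holds at the first head. In the global case, every world reaches the head of its own block in at most K steps, by (F4). From there it reaches the first head through slot V in at most K more steps. So φ_{n,d} holds globally. ∎

**Proof of Theorem 1.** Proposition 13 and Lemma 15 give Sat^X(Ψ) ≤_T A^X and Fin^X(Ψ) ≤_T B^X. Lemma 16 gives the reverse reductions. ∎
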